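\documentclass[11pt,leqno]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\tF}{\tilde{\mathscr{F}}}
\newcommand{\Htwo}{\mathscr{H}^2}
\newcommand{\Ptwo}{\mathscr{P}_2}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\tsg}{\tilde{\sigma}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Wellposedness for Weakly Monotone\\ Mean Field Games with Common Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Ahuja's theorem that a Mean Field Game with common noise and a convex, weakly monotone terminal cost has exactly one solution. The solutions are the fixed points of one explicit map on the space of controls, and expanding a square shows that this map is a contraction for every time horizon. The proof uses no forward-backward equation and no stochastic calculus.
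\end{abstract}

\noindent\textbf{Key words.} mean field games, common noise, weak monotonicity, displacement monotonicity, contraction mapping.

\smallskip
\noindent\textbf{AMS subject classifications.} 91A16, 49N80, 93E20, 47H05.

\section{Introduction}\label{introduction}

Mean Field Games (MFG) go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e, and Caines \cite{HMC}. They model a large population of similar players, each of whom optimizes against the distribution of the others. If some of the noise is shared by everyone, this distribution is random, and the compactness argument that gives existence for independent noises \cite{CD} no longer applies directly. Carmona, Delarue, and Lacker \cite{CDL} recover compactness by discretizing the common noise, which in general leads to weak solutions.

Ahuja \cite{A} proved that a strong solution exists and is unique, on any finite horizon, when the terminal cost is convex and \textit{weakly monotone}. This condition is now usually called displacement monotonicity \cite{GMMZ}. The proof in \cite{A} turns the game into a Forward Backward Stochastic Differential Equation (FBSDE) by the Stochastic Maximum Principle, and solves each player's problem by the theorem of Peng and Wu \cite{PW}. It then finds an equilibrium on a short interval, bounds the Lipschitz constant of a decoupling field, and glues short intervals together. Ahuja, Ren, and Yang \cite{ARY} gave a simpler proof, for a wider class of models, by applying the continuation method of \cite{PW} to the mean field FBSDE itself. Further extensions through FBSDEs appear in \cite{BHTY,HT,JT}.

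Our purpose is to prove the theorem of \cite{A}, under the same hypotheses, with none of this machinery. Let $Y^\alpha$ be the gradient of a player's expected terminal cost with respect to her own control, when everybody plays $\alpha$. The mean value theorem shows that the equilibria are the solutions of $\alpha=-Y^\alpha$. The hypotheses make $\alpha\mapsto Y^\alpha$ monotone and Lipschitz, with some constant $L$. The weighted average
\[
\alpha\longmapsto \frac{L^2\alpha-Y^\alpha}{1+L^2}
\]
of the two sides of the equation is then a contraction, however large $L$ is. Besides the existence of conditional laws, we need only the Riesz representation theorem and the Banach fixed point theorem.

The ingredients have a history. The averaging step is due to Zarantonello \cite{Z}. The study of a game through the monotonicity of the players' gradients goes back to Rosen \cite{R}, and monotone operators are applied to MFG in other formulations in \cite{FG,GM}. Viewing the terminal condition as a monotone map of random variables is the starting point of \cite{ARY}.

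The closest work is Meynard's paper \cite{M1} on numerical methods. For games of controls, \cite[Section 2.1]{M1} constructs through a backward SDE the operator which here is $\alpha+Y^\alpha$. It shows that this operator is Lipschitz and strongly monotone, and that it vanishes exactly at equilibria. See also \cite{M2} for gradient descent on controls, including with common noise. Existence is proved in \cite{M1} through an FBSDE, and with common noise through a Lipschitz decoupling field \cite[Section 3]{M1}. However, that paper also recalls that continuous strongly monotone operators are invertible, so an operator-theoretic existence proof is implicit in it. We therefore claim neither the operator nor the iteration as new. Our contribution is the reduction of the whole theorem to three elementary estimates, all proved below. Compared with the route implicit in \cite{M1}, this removes the backward SDE, martingale representation, It\^o's formula, and the appeal to an invertibility theorem.

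Section \ref{model} recalls the game, and Section \ref{foc} characterizes its solutions. Section \ref{mainresult} proves the main result from one lemma, which is verified in Section \ref{mainlemma}. Section \ref{summary} reviews what the proof uses.

\section{Model}\label{model}

Fix $T>0$ and constants $\sigma,\tsg$. A complete probability space $(\Omega,\F,\mathbb P)$ carries two one dimensional Brownian motions $W,\tW$ and a square integrable initial state $\xi_0$, all three independent. Let $(\F_t)$ be the augmented filtration that they generate, and let $(\tF_t)$ be the augmented filtration of the \textit{common noise} $\tW$. We write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$, and $\Ptwo(\R^k)$ for the set of probability measures on $\R^k$ with finite second moment. On $\Ptwo(\R)$ we use the Wasserstein distance
\[
W_2(m,m')^2=\inf_\gamma\int_{\R^2}|x-y|^2\,\gamma(dx,dy),
\]
where $\gamma$ runs over the probability measures with marginals $m$ and $m'$.

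A \textit{control} is an element of the Hilbert space $\Htwo$ of square integrable, $(\F_t)$-progressively measurable real processes on $[0,T]$, identified when equal $dt\otimes d\mathbb P$-a.e. Its inner product and norm are
\[
\ip{\alpha}{\beta}=\E\int_0^T\alpha_t\beta_t\,dt,\qquad \|\alpha\|^2=\ip{\alpha}{\alpha}.
\]
A control $\alpha$ determines a state and a regular conditional law,
\[
X^\alpha_t=\xi_0+\int_0^t\alpha_s\,ds+\sigma W_t+\tsg\tW_t,\qquad m^\alpha_t=\Law(X^\alpha_t\,|\,\tF_t).
\]
Since $X^\alpha_t$ is square integrable, $m^\alpha_t\in\Ptwo(\R)$ a.s. With the notation $S\beta=\int_0^T\beta_t\,dt$, we have
\begin{equation}\label{S}
X^{\alpha+\beta}_T=X^\alpha_T+S\beta,\qquad \|S\beta\|_2\le\sqrt T\,\|\beta\|.
\end{equation}

\textbf{Problem Definition.} Given $g:\R\times\Ptwo(\R)\to\R$, a player who uses $\beta$ against a population using $\alpha$ pays
\[
J(\beta\,|\,m^\alpha)=\tfrac12\|\beta\|^2+\E\big[g(X^\beta_T,m^\alpha_T)\big].
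\]
A control $\ha$ is a \textit{solution to the $\tsg$-MFG} if $J(\ha\,|\,m^{\ha})\le J(\beta\,|\,m^{\ha})$ for every $\beta\in\Htwo$.

\section{First Order Condition}\label{foc}

We begin by replacing this definition with an equation in $\Htwo$. This takes the first three of the four hypotheses of \cite{A}. They require that the derivative $g_x$ exist and that, for one constant $C_g$ and all $x,x'\in\R$ and $m,m'\in\Ptwo(\R)$,
\begin{itemize}
\item[(A1)] (Lipschitz in $x$) \quad $|g_x(x,m)-g_x(x',m)|\le C_g|x-x'|$;
\item[(A2)] (convexity) \quad $(g_x(x,m)-g_x(x',m))(x-x')\ge0$;
\item[(A3)] (Lipschitz in $m$) \quad $|g_x(x,m)-g_x(x,m')|\le C_gW_2(m,m')$.
\end{itemize}

Thus $g_x$ is continuous and grows at most linearly in $|x|+W_2(m,\delta_0)$. Since $\|W_2(m^\alpha_T,\delta_0)\|_2=\|X^\alpha_T\|_2$, the random variable
\[
G^\alpha:=g_x(X^\alpha_T,m^\alpha_T)
\]
is square integrable. By \eqref{S} and the Riesz representation theorem, there is a unique $Y^\alpha\in\Htwo$ such that
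\begin{equation}\label{Y}
\ip{Y^\alpha}{\beta}=\E[G^\alpha\,S\beta]\qquad\text{for all }\beta\in\Htwo.
\end{equation}

\begin{remark}
The same growth bound makes $g(X^\beta_T,m^\alpha_T)-g(0,m^\alpha_T)$ integrable. The hypotheses say nothing about the term $g(0,m^\alpha_T)$, which the player cannot influence. As is implicit in \cite{A}, we take it to be integrable, so that $J$ is finite. Alternatively, one may subtract $g(0,m)$ from $g(x,m)$. This changes neither $g_x$ nor the player's comparison of finite costs.
\end{remark}

\begin{theorem}\label{equation}
Under \textup{(A1)--(A3)}, a control $\alpha$ solves the $\tsg$-MFG if and only if $\alpha+Y^\alpha=0$.
\end{theorem}

\begin{proof}
By the mean value theorem, (A2), and (A1),
\[
0\le g(x+h,m)-g(x,m)-g_x(x,m)h\le C_gh^2 .
\]
Take $(x,h,m)=(X^\alpha_T,S\beta,m^\alpha_T)$ and integrate. Put $r=\alpha+Y^\alpha$ and $K=\frac12+C_gT$. Using \eqref{S}, \eqref{Y}, and $\frac12\|\alpha+\beta\|^2-\frac12\|\alpha\|^2=\ip{\alpha}{\beta}+\frac12\|\beta\|^2$, we obtain
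\begin{equation}\label{sandwich}
\ip{r}{\beta}\le J(\alpha+\beta\,|\,m^\alpha)-J(\alpha\,|\,m^\alpha)\le\ip{r}{\beta}+K\|\beta\|^2
\end{equation}
for all $\beta\in\Htwo$. If $r=0$, the left inequality says that $\alpha$ is a solution. If $r\ne0$, the choice $\beta=-r/(2K)$ makes the right side equal to $-\|r\|^2/(4K)<0$, so $\alpha$ is not a solution.
\end{proof}

\section{Existence and Uniqueness of the $\tsg$-MFG Solution}\label{mainresult}

The remaining hypothesis of \cite{A} is the following.
\begin{itemize}
\item[(A4)] (weak monotonicity) Whenever $\gamma\in\Ptwo(\R^2)$ has marginals $m$ and $m'$,
\[
\int_{\R^2}\big(g_x(x,m)-g_x(y,m')\big)(x-y)\,\gamma(dx,dy)\ge0 .
\]
\end{itemize}
For two controls $\alpha,\alpha'$, write $\Delta\alpha=\alpha-\alpha'$ and $\Delta Y=Y^\alpha-Y^{\alpha'}$. The next lemma, proved in Section \ref{mainlemma}, transfers the hypotheses from $g_x$ to $Y$.

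\begin{lemma}\label{transfer}
Assume \textup{(A1)}, \textup{(A3)}, and \textup{(A4)}, and let $L=2C_gT$. For all $\alpha,\alpha'\in\Htwo$,
\[
\|\Delta Y\|\le L\|\Delta\alpha\|\qquad\text{and}\qquad\ip{\Delta Y}{\Delta\alpha}\ge0 .
\]
\end{lemma}

We can now prove both main theorems of \cite[Section 4]{A} at once.

\begin{theorem}[Existence and Uniqueness]\label{main}
Assume \textup{(A1)--(A4)}. For every $T>0$ and every square integrable initial state $\xi_0$, the $\tsg$-MFG has exactly one solution $\ha\in\Htwo$.
\end{theorem}

\begin{proof}
By Theorem \ref{equation}, the solutions are exactly the fixed points of
\[
\Psi:\Htwo\to\Htwo,\qquad \Psi(\alpha)=\frac{L^2\alpha-Y^\alpha}{1+L^2}.
\]
By Lemma \ref{transfer},
\[
\|\Psi(\alpha)-\Psi(\alpha')\|^2
=\frac{L^4\|\Delta\alpha\|^2-2L^2\ip{\Delta Y}{\Delta\alpha}+\|\Delta Y\|^2}{(1+L^2)^2}
\le\frac{L^2}{1+L^2}\,\|\Delta\alpha\|^2 .
\]
So $\Psi$ is a contraction, and the Banach fixed point theorem gives it exactly one fixed point.
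\end{proof}

The two remarks below relate this proof to that of \cite{A} and are not used in it.

\begin{remark}
The short intervals in \cite{A} come from iterating the best response, which can overshoot. For example, $g(x,m)=x\int y\,m(dy)$ satisfies (A1)--(A4) with $C_g=1$, and the best response to $m^\alpha$ is $-Y^\alpha$. Adding a constant $c$ to $\alpha$ adds $-Tc$ to this response, so the best response map is not a contraction once $T\ge1$. Monotonicity says that $-\Delta Y$ never makes an acute angle with $\Delta\alpha$, and this is why averaging removes the overshoot.
\end{remark}

\begin{remark}
The solvability of the FBSDE of \cite{A} now comes out as a consequence. By \eqref{Y}, Fubini's theorem, and the tower property, the martingale $\E[G^{\ha}\,|\,\F_t]$ is a version of $Y^{\ha}=-\ha$. Martingale representation then provides $Z,\tilde Z\in\Htwo$ such that $(X,Y)=(X^{\ha},Y^{\ha})$ satisfies
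\begin{gather*}
dX_t=-Y_t\,dt+\sigma\,dW_t+\tsg\,d\tW_t,\qquad dY_t=Z_t\,dW_t+\tilde Z_t\,d\tW_t,\\
X_0=\xi_0,\qquad Y_T=g_x\big(X_T,\Law(X_T\,|\,\tF_T)\big).
\end{gather*}
\end{remark}

\section{Main Lemma}\label{mainlemma}

The common noise is handled by one observation, also used in \cite{A,ARY}: the conditional law of a pair is a coupling of the two conditional laws.

\begin{proof}[Proof of Lemma \ref{transfer}]
Put $\Delta X=X^\alpha_T-X^{\alpha'}_T=S\Delta\alpha$ and $\Delta G=G^\alpha-G^{\alpha'}$. Let $\gamma$ be a regular conditional law of $(X^\alpha_T,X^{\alpha'}_T)$ given $\tF_T$. Almost surely, $\gamma$ belongs to $\Ptwo(\R^2)$ and has marginals $m^\alpha_T$ and $m^{\alpha'}_T$. Hence
\[
\E\big[W_2(m^\alpha_T,m^{\alpha'}_T)^2\big]\le\E\int_{\R^2}|x-y|^2\,\gamma(dx,dy)=\|\Delta X\|_2^2,
\]
and (A1) and (A3) give $\|\Delta G\|_2\le2C_g\|\Delta X\|_2$. By \eqref{Y} and \eqref{S},
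\[
\|\Delta Y\|^2=\E[\Delta G\;S\Delta Y]\le2C_g\|S\Delta\alpha\|_2\,\|S\Delta Y\|_2\le2C_gT\,\|\Delta\alpha\|\,\|\Delta Y\|,
\]
which proves the first claim. For the second, use \eqref{Y} and condition on $\tF_T$. Since $m^\alpha_T$ and $m^{\alpha'}_T$ are $\tF_T$-measurable,
\[
\ip{\Delta Y}{\Delta\alpha}=\E[\Delta G\,\Delta X]
=\E\int_{\R^2}\big(g_x(x,m^\alpha_T)-g_x(y,m^{\alpha'}_T)\big)(x-y)\,\gamma(dx,dy),
\]
and the inner integral is a.s.\ nonnegative by (A4).
\end{proof}

\section{Summary and Conclusions}\label{summary}

We have derived the existence and uniqueness theorem of \cite{A} from the two-sided bound \eqref{sandwich}, Lemma \ref{transfer}, and the expansion of one square. The time interval is never subdivided, no parameter is continued, and the control problem against a general population never has to be solved. The proof is also constructive: from any starting control $\alpha$,
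\[
\|\Psi^n(\alpha)-\ha\|\le\Big(\frac{L^2}{1+L^2}\Big)^{n/2}\|\alpha-\ha\|.
\]

Of the dynamics, we used only that $X^\alpha_T=\zeta+S\alpha$ for a fixed square integrable $\zeta$. Theorem \ref{main} therefore holds, with the same proof, for any such $\zeta$, any filtration $(\F_t)$, and any sub-$\sigma$-field of $\F$ in place of $\tF_T$. In particular, the noises may have jumps or fail to be semimartingales. Reading products as scalar products gives the same result for states in $\R^d$. The more general dynamics and running costs of \cite{ARY,BHTY,HT,JT,M1} are not treated here.

\end{document}
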